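\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Sharp threshold for the short-pulse equation]{The sharp regularity threshold for modified scattering for the short-pulse equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove decay and modified scattering for the short-pulse equation when $u_0\in H^s$ and $x\partial_xu_0\in L^2$ are small and $s\ge3$, and we show that both fail for $s<3$.
The decay rates that we obtain for the derivative and for the remainder are uniform in space and optimal.
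\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the large time behavior of real valued solutions to the short-pulse equation
\begin{equation}\label{sp}
u_{tx}=u+(u^3)_{xx},\qquad u(0,x)=u_0(x),
\end{equation}
for $t\ge0$ and $x\in\R$. Sch\"afer and Wayne \cite{SW} derived it as a model for very short light pulses in optical fibers.

Let us review what is known. Local solutions exist in $H^s$ for $s>\frac32$ (Stefanov et al.\ \cite{SSK}). Small $H^2$ solutions are global (Pelinovsky and Sakovich \cite{PS}), while large ones may break \cite{LPS}. Modified scattering for small data was proved by Niizato \cite{Nii} and by Hayashi and Naumkin \cite{HN}, who required some smoothness of $x\partial_xu_0$. Okamoto \cite{Oka}, whose work is the closest to ours, reduced the hypothesis to the smallness of
\[
\|u_0\|_{H^s}+\|u_0\|_{\dot H^{-1}}+\|x\partial_xu_0\|_{L^2},\qquad s>4 .
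\]

The equation is also integrable and can be transformed into the sine-Gordon equation \cite{SS05}. Boutet de Monvel et al.\ \cite{BSZ} and Xu \cite{Xu} used Riemann--Hilbert problems to find explicit asymptotics for smooth, rapidly decaying data. Yang and Fan \cite{YF} treated weighted Sobolev data under additional hypotheses on the scattering data. These results allow large data, which we do not consider. They concern sectors in which $x/t$ stays away from $0$, whereas the threshold found below is governed by high frequencies, which travel in the region $x/t\to0^-$.

We determine exactly how much regularity is needed in Okamoto's theorem, and we remove the $\dot H^{-1}$ condition. As in \cite{Oka}, we use the operators
\[
J\partial_x:=e^{t\partial_x^{-1}}x\partial_xe^{-t\partial_x^{-1}}=x\partial_x-t\partial_x^{-1},\qquad S:=x\partial_x-t\partial_t-1,
\]
where $\partial_x^{-1}$ has symbol $(i\xi)^{-1}$. The second one generates the symmetry
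\begin{equation}\label{scaling}
u(t,x)\mapsto\lambda^{-1}u(\lambda^{-1}t,\lambda x).
\end{equation}
Our results are stated in terms of
\[
\|f\|_{Y^s}:=\|f\|_{H^s}+\|x\partial_xf\|_{L^2},\qquad
\mu_s:=\min\Big\{\frac12,\frac{2s-3}{2s+2}\Big\},\qquad \kappa_s:=\frac{s-2}{4s+2}.
\]

\begin{thm}\label{thm}
Let $s\ge3$. There is $\eps_0=\eps_0(s)>0$ such that, if $\|u_0\|_{Y^s}\le\eps\le\eps_0$, then \eqref{sp} has a unique solution $u\in C([0,\infty);H^2)$. It satisfies
\begin{gather}
\|u(t)\|_{H^s}\lesssim\eps,\qquad \|J\partial_xu(t)\|_{L^2}\lesssim\eps\lr t^{C\eps^2},\label{main1}\\
\|u(t)\|_{L^\infty}\lesssim\eps\lr t^{-\frac12},\qquad\|u_x(t)\|_{L^\infty}\lesssim\eps\lr t^{-\mu_s}.\label{main2}
\end{gather}
Moreover, there is a unique function $W$ on $\R_-$ such that, uniformly in $t\ge1$ and $x\in\R$,
\begin{equation}\label{main3}
\begin{aligned}
u(t,x)={}&\frac2{\sqrt t}\bm1_{\R_-}(x)\Re\Big\{W\Big(\frac xt\Big)\exp\Big(-2i\sqrt{t|x|}+3i\sqrt{\frac t{|x|}}\Big|W\Big(\frac xt\Big)\Big|^2\log t\Big)\Big\}\\
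&+O\big(\eps t^{-\frac12-\kappa_s}\big).
\end{aligned}
\end{equation}
The function $W$ is continuous, and $|W(v)|\lesssim\eps\min\{1,|v|^{\frac{s-2}4}\}$.
\end{thm}

\begin{thm}\label{thm:sharp}
\textup{(i)} Let $0<s<3$. There are smooth global solutions to \eqref{sp} with $\|u_0\|_{Y^s}+\|u_0\|_{\dot H^{-1}}$ arbitrarily small for which $\|u(t)\|_{L^\infty}$ does not tend to $0$.

\textup{(ii)} Let $s\ge3$. Neither $\lr t^{-\mu_s}$ in \eqref{main2} nor $t^{-\frac12-\kappa_s}$ in \eqref{main3} can be replaced by a function of $t$, independent of the data, that is of smaller order as $t\to\infty$.
\end{thm}

In particular, the $t^{-1/2}$ bound for $u_x$, proved in \cite{Oka} for $s>4$, holds if and only if $s\ge4$. The $H^s$ norm no longer grows. If $u_0\in\dot H^{-1}$, then Duhamel's formula gives $\|u(t)\|_{\dot H^{-1}}\le\|u_0\|_{\dot H^{-1}}+C\eps^3\log(2+t)$, so the full norm of \cite{Oka} is controlled. Remark \ref{rem} compares the remainder terms.

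At $s=3$, Hardy's inequality $\|u_0\|_{L^2}\le2\|x\partial_xu_0\|_{L^2}$ shows that Theorem \ref{thm} applies, after the rescaling \eqref{scaling}, to every $u_0\in Y^3$ for which the scale invariant quantity
\[
\|\partial_x^3u_0\|_{L^2}\|x\partial_xu_0\|_{L^2}
\]
is small.

The argument of \cite{Oka} rests on the $t^{-1/2}$ bound for $u_x$, which is false for $s<4$. What survives is $|uu_x|\lesssim\eps^2t^{-1}$. At $s=3$ this inequality is critical at all high frequencies, so that its proof cannot afford the factor $t^{C\eps^2}$ lost in the energy estimate for $Su$. Our main new ingredient is the estimate
\[
\|Su(t)\|_{L^2(I)}\lesssim\eps\big(1+|I|^{\frac12}\|u_{xx}(t)\|_{L^2(I)}\big)
\]
for all intervals $I$ and all times. The right hand side turns out to be $O(\eps)$ on the scale of a wave packet. This is enough for the method of testing by wave packets, due to Ifrim and Tataru \cite{IT} and applied to \eqref{sp} in \cite{Oka}.

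The estimate is derived from the completeness of squared eigenfunctions, which goes back to Kaup \cite{Kaup}; we prove the version that we need. The solutions in Theorem \ref{thm:sharp} (i) are rescalings of the pulses of Sakovich and Sakovich \cite{SS06}. Small breathers are a known obstruction to decay for the sine-Gordon equation; see Chen et al.\ \cite{CLL} for a threshold on the weight in laboratory coordinates.

The plan of the paper is as follows. Section \ref{S:energy} contains the global Sobolev bounds, and \S\ref{S:local} the local estimate for $Su$. We deduce pointwise bounds in \S\ref{S:point} and the asymptotic equation in \S\ref{S:packet}. Theorem \ref{thm} is proved in \S\ref{S:proof}, and Theorem \ref{thm:sharp} in Appendix \ref{appendix}.

We end this section with notation. We write $\lr x=(1+x^2)^{1/2}$ and $H^\infty=\bigcap_rH^r$. The constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $s$, except in bounds called \emph{qualitative}. Those may depend on the solution and are locally uniform in $t$.

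\section{Energy estimates}\label{S:energy}

Until the last step of \S\ref{S:proof}, we assume that
\[
s\ge3,\qquad\|u_0\|_{Y^s}\le\eps\ll1,\qquad\wh{u_0}\in C_0^\infty(\R\setminus\{0\}).
\]
By the local theory and the energy inequality of \cite{SSK} (see also \cite[\S2]{Oka}), there is a solution $u\in C([0,T^*);H^\infty)$, and $T^*=\infty$ unless $\|u(t)\|_{H^2}$ is unbounded. Duhamel's formula gives
\[
w(t):=\partial_x^{-1}u(t)=e^{t\partial_x^{-1}}\partial_x^{-1}u_0+\int_0^te^{\tau\partial_x^{-1}}u^3(t-\tau)\,d\tau .
\]
Hence $u_t=w+(u^3)_x\in C_tH^\infty$. The same formula then shows that $w\in C^1_tH^\infty$ and $u\in C_t^2H^\infty$. Set
\[
\eta:=Su,\qquad\Omega:=xu-2w-tw_t .
\]
By direct differentiation,
\begin{equation}\label{lin}
\eta_t=\Omega+3(u^2\eta)_x,\qquad\Omega_x=\eta .
\end{equation}

\begin{lem}\label{lem:qual}
The functions $\lr xu_x$, $\lr x^{3/5}u_{xx}$, $\eta$ and $\lr x^{-1/2}\Omega$ are qualitatively bounded in $L^2$, and
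\begin{equation}\label{Senergy}
\|\eta(t)\|_{L^2}^2=\|\eta(0)\|_{L^2}^2+6\int_0^t\!\!\int_\R uu_x\eta^2\,dx\,d\tau .
\end{equation}
\end{lem}

\begin{proof}
We have
\begin{equation}\label{dens}
(u^2)_t=(w^2+\tfrac32u^4)_x,\qquad(u_x^2)_t=(u^2+3u^2u_x^2)_x+6uu_x^3 .
\end{equation}
Integrate these against $\min\{\lr x,n\}$ and its square, respectively, apply Gronwall's inequality, and let $n\to\infty$. This bounds $\lr x^{1/2}u$ and $\lr xu_x$, and hence $\eta$ and $\lr x^{-1/2}\Omega$. Interpolation with $u_x\in H^3$ gives the qualitative bound $\|u_{xx}\|_{L^2(|x|\sim n)}=O(n^{-2/3})$, which we sum over dyadic $n$.

Finally, \eqref{lin} yields $(\eta^2)_t=(\Omega^2+3u^2\eta^2)_x+6uu_x\eta^2$. We integrate against a cutoff at scale $n$. The flux term vanishes in the limit because $n^{-1}\int_{|x|\sim n}\Omega^2\,dx\to0$ boundedly.
\end{proof}

Following \cite{SS05,PS}, we introduce
\[
\theta:=\arctan(\sqrt6u_x),\qquad y:=x+\int_{-\infty}^x(\sec\theta-1)\,dx',\qquad D:=\partial_t-3u^2\partial_x .
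\]
Equation \eqref{sp} reads $Du_x=u(1+6u_x^2)$, that is, $D\theta=\sqrt6u$. It follows that $(\sec\theta)_t=(3u^2\sec\theta)_x$ and $Dy=0$. Thus $D$ and $\partial_y=\cos\theta\,\partial_x$ are the coordinate vector fields of $(t,y)$, and
\begin{equation}\label{sg}
Dq=\sin\theta,\qquad\text{where }q:=\theta_y=\sqrt6\cos^3\theta\,u_{xx}.
\end{equation}
This is the compatibility condition for
\begin{equation}\label{lax}
\partial_y\psi=\frac12\begin{pmatrix}ik&q\\-q&-ik\end{pmatrix}\psi,\qquad
D\psi=\frac1{2ik}\begin{pmatrix}\cos\theta&-\sin\theta\\-\sin\theta&-\cos\theta\end{pmatrix}\psi .
\end{equation}

We recall the standard facts about the first system for a real potential $q\in L^1\cap L^\infty$ (see \cite{AKNS}). They apply at each time by Lemma \ref{lem:qual}. Let $e^+=(1,0)^T$ and $e^-=(0,1)^T$. For $\Im k\ge0$ there are Jost solutions $\psi^\pm=e^{\pm iky/2}m^\pm$ with $m^\pm\to e^\pm$ as $y\to\pm\infty$. They are given by the Volterra equations
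\begin{equation}\label{volterra}
m_1^+(y)=1-\frac12\int_y^\infty qm_2^+\,dy',\qquad m_2^+(y)=\frac12\int_y^\infty e^{ik(y'-y)}qm_1^+\,dy'
\end{equation}
and their analogues for $m^-$. The functions $m^\pm$ and $a(k):=\det(\psi^+,\psi^-)$ are bounded and continuous for $\Im k\ge0$ and holomorphic for $\Im k>0$. Also $a(k)\to1$ as $|k|\to\infty$. The Volterra equations give the qualitative bounds
\begin{equation}\label{largek}
m^\pm(y,i\Lambda)=e^\pm+O(\Lambda^{-1}),\qquad a(i\Lambda)=1+O(\Lambda^{-1})\qquad(\Lambda\to\infty),
\end{equation}
uniformly in $y$. For real $k$, the transfer matrix $\Phi(y,y',k)$ from $y'$ to $y$ lies in $SU(2)$, so that $|\psi^\pm|=1$.

\begin{lem}\label{lem:time}
For $k\in\R\setminus\{0\}$, the functions $e^{\mp it/(2k)}\psi^\pm$ solve both systems in \eqref{lax}. The function $a$ is independent of $t$.
\end{lem}

\begin{proof}
By compatibility, $\psi^\pm|_{t=0}$ extends to a solution $\wt\psi^\pm$ of both systems. Since $\theta\to0$ as $|y|\to\infty$ locally uniformly in $t$, the second system gives $e^{\mp iky/2}\wt\psi^\pm\to e^{\mp it/(2k)}e^\pm$ as $y\to\pm\infty$. Hence $\wt\psi^\pm=e^{\mp it/(2k)}\psi^\pm$. Both matrices are trace free, so $a$ is constant in time for real $k$. It is then constant for $\Im k>0$ too, being determined by its boundary values.
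\end{proof}

When $s>3$, we use the following result of Koch and Tataru \cite[Theorem 1.1 and \S2]{KT}. For each $r\ge0$ there is a functional $E_r$, determined on $H^\infty$ by the transmission coefficient of the focusing Zakharov--Shabat system, such that
\begin{equation}\label{KT}
\big|E_r(p)-\|p\|_{H^r}^2\big|\le C_r\|p\|_{L^2}^2\|p\|_{H^r}^2
\end{equation}
whenever $\|p\|_{L^2}$ is small. In our normalization, $p=-q/2$ and the transmission coefficient at $k/2$ is $1/a(k)$.

\begin{prop}\label{prop:Hs}
We have $T^*=\infty$ and $\|u(t)\|_{H^s}+\|\theta(t)\|_{H^2_y}\lesssim\eps$.
\end{prop}

\begin{proof}
Let $\varphi$ be a diffeomorphism with $\frac12\le\varphi'\le2$ and $\|\varphi'-1\|_{H^r}\le1$, where $r\ge1$. Composition with $\varphi$ is bounded on $H^\sigma$ for $0\le\sigma\le r+1$. This follows by interpolation for $\sigma\le1$, and then inductively from the chain rule and the product estimate. We apply it repeatedly, starting from $H^1$, to $x\mapsto y$ and its inverse, whose derivatives are $\sec\theta$ and $\cos\theta$. For $\sigma\ge1$, we find that $\|u_x\|_{H_x^\sigma}$, $\|\theta\|_{H^\sigma_x}$ and $\|\theta\|_{H_y^\sigma}$ are comparable as soon as one of them is small.

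By \eqref{dens}, $\|u\|_{L^2}$ is conserved. By \eqref{sg},
\begin{gather*}
D(1-\cos\theta)=\partial_y(3u^2),\qquad D(q^2)=2\partial_y(1-\cos\theta),\\
D(q_y^2-\tfrac14q^4)=\partial_y(q^2\cos\theta).
\end{gather*}
Since $|\theta|<\frac\pi2$ and $\|q\|_{L^4}^4\le\|q\|_{L^2}^3\|q_y\|_{L^2}$, these conservation laws give $\|\theta\|_{H_y^2}\lesssim\eps$. Hence $\|u\|_{H^3}\lesssim\eps$ and $T^*=\infty$. For $s>3$, Lemma \ref{lem:time} and \eqref{KT} give $\|q(t)\|_{H_y^{s-2}}\lesssim\|q(0)\|_{H_y^{s-2}}\lesssim\eps$.
\end{proof}

\section{Local estimates for the scaling vector field}\label{S:local}

\begin{prop}\label{prop:key}
For every $t\ge0$ and every bounded interval $I$,
\[
\|Su(t)\|_{L^2(I)}\lesssim\eps\big(1+|I|^{\frac12}\|u_{xx}(t)\|_{L^2(I)}\big).
\]
\end{prop}

We need three lemmas. The first excludes breathers, and its proof shows the role of $s=3$.

\begin{lem}\label{lem:a}
The function $1/a$ is bounded on $\{\Im k\ge0\}$, and $|a|\ge\frac12$ on $\R$.
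\end{lem}

\begin{proof}
We may take $t=0$. Since $|y-x|\lesssim\eps^2$, we have
\begin{equation}\label{data}
\|\lr y\theta\|_{L^2}+\|q\|_{H^1}\lesssim\eps .
\end{equation}
Fix $k$ with $\Im k\ge0$. The ratio $\zeta:=\psi_1^-/\psi_2^-$ tends to $0$ at $-\infty$ and solves $\zeta_y=ik\zeta+\frac q2(1+\zeta^2)$. Let $(-\infty,y_*)$ be the maximal interval on which it is defined and $|\zeta|<\frac12$.

Put $R=|k|^2$ if $|k|\ge1$, and $R=0$ otherwise. For $|y|\ge R$ and $|y|<R$, respectively, set
\[
\zeta_1:=\frac{\zeta-\tan(\theta/2)}{1+\zeta\tan(\theta/2)},\qquad\zeta_2:=\zeta-\frac{iq}{2k}(1-\zeta^2).
\]
Each of them equals $\zeta+O(\eps)$, and
\begin{align*}
\partial_y\zeta_1&=ik\cos\theta\,\zeta_1+\frac{ik}2\sin\theta\,(1-\zeta_1^2),\\
\partial_y\zeta_2&=ik\zeta_2+\frac{i}{2k}\big(q^2\zeta(1+\zeta^2)-q_y(1-\zeta^2)\big).
\end{align*}
The coefficients $ik\cos\theta$ and $ik$ have nonpositive real part. By \eqref{data} and the Cauchy--Schwarz inequality,
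\[
\int_{|y|\ge R}|k\theta|\,dy\lesssim\eps|k|\lr R^{-\frac12}\lesssim\eps,\qquad
\int_{|y|<R}\frac{q^2+|q_y|}{|k|}\,dy\lesssim\eps .
\]
Integrating from left to right over at most three intervals, we obtain $|\zeta|\lesssim\eps$. Hence $y_*=\infty$.

If $a(k)=0$, then $\psi^-$ is a multiple of $\psi^+$, and $|\zeta|\to\infty$ as $y\to+\infty$. This is impossible, so $a$ has no zeros. Since $a\to1$ at infinity, $1/a$ is bounded. For real $k$, we have $|a|=\lim_{y\to+\infty}|\psi_2^-|=\lim_{y\to+\infty}(1+|\zeta|^2)^{-1/2}\ge\frac12$.
\end{proof}

In the next two lemmas $t$ is fixed. Let $\omega_\Lambda(k):=\Lambda^2/(k^2+\Lambda^2)$. If $H$ is bounded and holomorphic in the upper half plane and continuous up to $\R$, then Poisson's formula reads
\begin{equation}\label{poisson}
\frac1{2\pi}\int_\R H\omega_\Lambda\,dk=\frac\Lambda2H(i\Lambda).
\end{equation}

\begin{lem}\label{lem:bessel}
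Let $I$ be an interval, possibly unbounded, and let $c\in I$. Let $Q(y,k)$ be one of $(\psi_1^\pm)^2$, $(\psi_2^\pm)^2$. The integral operator with kernel $Q$ maps $L^2(\R,dk)$ to $L^2(I,dy)$ with norm $\lesssim1+\||y-c|^{1/2}q\|_{L^2(I)}$.
\end{lem}

\begin{proof}
For $y_1<y_2$, let $m(k)$ be the value at $y_1$ of the function $m^+$ associated with the potential $q\bm1_{[y_1,y_2]}$. By \eqref{volterra}, \eqref{largek} and Young's inequality,
\[
|1-m_1(i\Lambda)|\le\frac{1+o(1)}{4\Lambda}\int_{y_1}^{y_2}q^2\,dy .
\]
For real $k$, we have $|m-e^+|^2=2\Re(1-m_1)$. Hence \eqref{poisson} and monotone convergence give
\[
\int_\R|m-e^+|^2\,dk\le\frac\pi2\int_{y_1}^{y_2}q^2\,dy .
\]
Let $\Phi_0$ be the transfer matrix for $q=0$. The difference of two matrices in $SU(2)$ is a multiple of a unitary matrix. Therefore $|m-e^+|$ is the operator norm of $\Phi-\Phi_0$ at $(y_1,y_2)$, and also at $(y_2,y_1)$. It follows that, for any $y_0$,
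\[
Q(y,k)=e^{\pm ik(y-y_0)}Q(y_0,k)+E(y,k),\qquad\int_\R|E|^2\,dk\lesssim\Big|\int_{y_0}^yq^2\,dy'\Big|,
\]
where the sign is $+$ for first components and $-$ for second components.

We use this on the interval between $c$ and $y_0\in I$. The first term defines a bounded operator by Plancherel's theorem, since $|Q|\le1$. By Fubini's theorem, $E$ has Hilbert--Schmidt norm $\lesssim\||y-c|^{1/2}q\|_{L^2(I)}$ there. It remains to let $y_0$ tend to each endpoint of $I$.
\end{proof}

For signs $\iota,\iota'$, define
\[
f^{\iota\iota'}:=\psi_1^\iota\psi_1^{\iota'}+\psi_2^\iota\psi_2^{\iota'},\qquad g^{\iota\iota'}:=\psi_1^\iota\psi_1^{\iota'}-\psi_2^\iota\psi_2^{\iota'},
\]
and set
\[
\mathcal A_t\beta(y):=\int_\R f^{--}(y,k)\beta(k)\,dk,\qquad\mathcal B_t\alpha(k):=\int_\R g^{++}(y,k)\alpha(y)\,dy .
\]
By Lemmas \ref{lem:qual} and \ref{lem:bessel}, these operators are qualitatively bounded on $L^2(\R)$.

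\begin{lem}\label{lem:complete}
For $\alpha\in C_0^\infty(\R)$, we have $2\pi\alpha=\mathcal A_t(a^{-2}\mathcal B_t\alpha)$.
\end{lem}

\begin{proof}
Let $H(k):=a^{-2}g^{++}(y)f^{--}(y')$. We claim the qualitative bound
\begin{equation}\label{kernel}
\frac1{2\pi}\int_\R H\omega_\Lambda\,dk=\frac\Lambda2e^{-\Lambda|y-y'|}\big(1+O(\Lambda^{-1})\big)+O(\Lambda^{-1}),
\end{equation}
uniformly in $y,y'$. For $y\ge y'$, the function $H$ is bounded in the upper half plane by Lemma \ref{lem:a}. The claim then follows from \eqref{poisson} and \eqref{largek}.

Let $y<y'$. We have $\Phi(y,y')=\Psi(y)\Psi(y')^{-1}$, where $\Psi$ has columns $\psi^+,\psi^-$. Squaring the entries gives
\[
\Phi_{11}^2+\Phi_{12}^2-\Phi_{21}^2-\Phi_{22}^2=H+a^{-2}g^{--}(y)f^{++}(y')-2a^{-2}g^{+-}(y)f^{+-}(y').
\]
For real $k$, the left hand side equals $2i\Im(\Phi_{11}^2+\Phi_{12}^2)$. It is odd in $k$ because $\Phi(-k)=\overline{\Phi(k)}$, so its integral against $\omega_\Lambda$ vanishes. The last two terms on the right are bounded and holomorphic in the upper half plane. At $k=i\Lambda$, they are $-e^{-\Lambda(y'-y)}(1+O(\Lambda^{-1}))$ and $O(\Lambda^{-2})$, respectively. This proves \eqref{kernel}.

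Integrate \eqref{kernel} against $\alpha(y)\wt\alpha(y')$ with $\wt\alpha\in C_0^\infty$, and let $\Lambda\to\infty$. The right hand side tends to $\int\alpha\wt\alpha\,dy$. The left hand side is $\frac1{2\pi}\int\wt\alpha\,\mathcal A_t(\omega_\Lambda a^{-2}\mathcal B_t\alpha)\,dy$, and $\omega_\Lambda a^{-2}\mathcal B_t\alpha\to a^{-2}\mathcal B_t\alpha$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
If $\psi$ solves both systems in \eqref{lax}, then $f=\psi_1^2+\psi_2^2$ satisfies
\begin{equation}\label{adjoint}
Df=\frac1{ik}\big((\psi_1^2-\psi_2^2)\cos\theta-2\psi_1\psi_2\sin\theta\big),\qquad\partial_yDf=f\cos\theta .
\end{equation}
Let $\beta\in C_0^\infty(\R\setminus\{0\})$, $F(t):=\mathcal A_t(e^{it/k}\beta)$ and $G:=DF$. By Lemma \ref{lem:time} and \eqref{adjoint}, $G_x=F$. Both $F$ and $G$ are qualitatively bounded in $L^2$, by Lemma \ref{lem:bessel} and because $|\psi_1^-\psi_2^-|\le1$ and $\sin\theta\in L^2$. From \eqref{lin},
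\[
(\eta F)_t=(\Omega G+3u^2\eta F)_x .
\]
Integrating against a cutoff as in Lemma \ref{lem:qual}, we obtain
\begin{equation}\label{pairing}
\int_\R\eta(t)\,\mathcal A_t(e^{it/k}\beta)\,dx=\int_\R\eta(0)\,\mathcal A_0\beta\,dx .
\end{equation}
By density, this holds for all $\beta\in L^2$. At $t=0$, integration by parts and \eqref{data} give $\int\lr yq^2\,dy\lesssim\eps^2$. Thus $\|\mathcal A_0\|\lesssim1$, and the right hand side of \eqref{pairing} is $O(\eps\|\beta\|_{L^2})$.

Now fix $t$, and let $\alpha$ be smooth and supported in $I':=y(t,I)$. Choose $\beta=(2\pi)^{-1}e^{-it/k}a^{-2}\mathcal B_t\alpha$. Lemmas \ref{lem:a}--\ref{lem:complete} give
\[
\Big|\int_\R\eta(t)\alpha\,dx\Big|\lesssim\eps\big(1+|I'|^{\frac12}\|q(t)\|_{L^2(I')}\big)\|\alpha\|_{L^2}.
\]
Since $dy\sim dx$ and $|q|\lesssim|u_{xx}|$, the proposition follows by duality.
\end{proof}

\section{Pointwise decay estimates}\label{S:point}

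In this section and the next, we assume that
\begin{equation}\label{boot}
\|u(t)\|_{L^\infty}\le t^{-\frac12}\qquad(1\le t\le T),
\end{equation}
and we consider $t\in[1,T]$. Set
\[
j:=J\partial_xu=xw_{xx}-tw,\qquad\nu(t,x):=\sqrt{t/|x|},\qquad x_*:=Kt^{\frac{s-1}{s+1}} .
\]
Here $K=K(s)$ is a large constant, chosen before $\eps_0$. It serves to absorb terms with coefficient at most $CK^{-1/4}$, where $C$ is independent of $K$. The constants in the resulting estimates may depend on $K$. For $|x|\ge x_*$, we have
\begin{equation}\label{outer}
\nu\le K^{-\frac12}t^{\frac1{s+1}},\qquad t|x|\ge K .
\end{equation}

\begin{lem}\label{lem:j}
If $|I|\le2$, then $\|j\|_{L^2(I)}\lesssim\eps$. If $I\subset\{|x-x_0|\le|x_0|/2\}$ and $N=\nu(t,x_0)$, then
\[
\|j\|_{L^2(I)}\lesssim\eps\big(1+N^2|I|\,\|u\|_{L^\infty(I)}\big).
\]
\end{lem}

\begin{proof}
Since $j=Su+u+3tu^2u_x$, Proposition \ref{prop:key} and \eqref{boot} give
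\begin{equation}\label{jkey}
\|j\|_{L^2(I)}\lesssim\eps\big(1+|I|^{\frac12}\|u_{xx}\|_{L^2(I)}\big).
\end{equation}
This proves the first claim. For the second, we may assume $2\le|I|\le|x_0|$. Compare the derivative of $xu_x=tw+j$ with its difference quotient of step $h=|x_0|^{-1/2}$, taken forward on the left half of $I$ and backward on the right half. Since $\|(xu_x)_{xx}\|_{L^2(I)}\lesssim\eps|x_0|$, we get
\[
|x_0|\,\|u_{xx}\|_{L^2(I)}\lesssim t\|u\|_{L^2(I)}+h^{-1}\|j\|_{L^2(I)}+\eps h|x_0| .
\]
Therefore
\[
|I|^{\frac12}\|u_{xx}\|_{L^2(I)}\lesssim N^2|I|\,\|u\|_{L^\infty(I)}+\|j\|_{L^2(I)}+\eps .
\]
We insert this into \eqref{jkey} and absorb $\eps\|j\|_{L^2(I)}$.
\end{proof}

We first treat the region without oscillation, together with the derivative.

\begin{prop}\label{prop:ell}
For $x\ge-x_*$,
\begin{equation}\label{ell}
|u|\lesssim\eps t^{-\frac{2s-1}{2s+2}},\qquad|u_x|\lesssim\eps t^{-\frac{2s-3}{2s+2}} .
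\end{equation}
For $|x|\ge x_*$,
\begin{equation}\label{ux}
|u_x(t,x)|\lesssim\sup_{1\le x'/x\le2}|\nu^2w|(t,x')+\eps|x|^{-\frac{2s-3}{2s-2}} .
\end{equation}
\end{prop}

\begin{proof}
Let $I$ be an interval of length $h\le1$. There is a polynomial $P$ of degree at most $\lceil s\rceil$ such that
\begin{equation}\label{poly}
\|\partial_x^l(w-P)\|_{L^\infty(I)}\lesssim\eps h^{s+\frac12-l}\qquad(l=0,1,2).
\end{equation}
Indeed, split $w$ at frequency $1/h$ and take a Taylor polynomial of the low frequency part. The Taylor remainder and the high frequency part are then bounded by Bernstein's inequality and $\|w\|_{\dot H^{s+1}}\lesssim\eps$. We use below that all norms on these polynomials are equivalent once $I$ is rescaled to unit length.

To prove \eqref{ux}, take $h=|x|^{-1/(s-1)}$, and let $I$ start at $x$ and point away from the origin. By \eqref{poly},
\[
\|u_x\|_{L^\infty(I)}\lesssim h^{-\frac12}\|u_x\|_{L^2(I)}+\eps h^{s-\frac32}.
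\]
Now use $u_x=(tw+j)/x$, Lemma \ref{lem:j}, and $h^{-1/2}|x|^{-1}=h^{s-3/2}$.

From now on let $h=t^{-1/(s+1)}$, so that $x_*=Kth^2$. Suppose $I\subset[-x_*,x_*]$. Since $(1-\frac xt\partial_x^2)w=-j/t$, Lemma \ref{lem:j} and \eqref{poly} give
\[
\big\|(1-\tfrac xt\partial_x^2)P\big\|_{L^2(I)}\lesssim\eps h^{s+1}.
\]
On our space of polynomials, $\frac xt\partial_x^2$ lowers the degree and has norm $O(K)$ with respect to $L^2(I)$. Hence $1-\frac xt\partial_x^2$ has a bounded inverse, given by a finite Neumann series. We conclude that
\begin{equation}\label{inner}
|\partial_x^lw|\lesssim\eps h^{s+\frac12-l}\qquad(|x|\le x_*,\ l=0,1,2),
\end{equation}
which is \eqref{ell} in this region.

For $x\ge x_*$, the bounded functions $z_\pm:=u\pm\nu w$ satisfy
\[
\partial_xz_\pm=\pm\nu z_\pm+\frac jx\mp\frac{\nu w}{2x}.
\]
Let $M:=\sup_{x\ge x_*}(|z_+|+|z_-|)$ and $r:=2\sqrt{tx}$, so that $r_x=\nu$. Divide $[x_*,\infty)$ into intervals on which $r$ increases by $1$. Such an interval $I$ has length $\sim\nu^{-1}\le K^{-1/2}x$. Moreover $\|j\|_{L^2(I)}\lesssim\eps$, by the first part of Lemma \ref{lem:j} if $|I|\le2$ and by the second part otherwise. Since $\nu\le1/h$,
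\[
\int_I\frac{|j|+\nu|w|}x\,dx\lesssim\eps t^{-1}h^{-\frac32}+K^{-\frac12}M=\eps h^{s-\frac12}+K^{-\frac12}M .
\]
We integrate the equation for $z_+$ from $+\infty$ and that for $z_-$ from $x_*$. In both cases the kernel is $e^{-|r-r'|}$, and so
\[
M\lesssim|z_-(x_*)|+\eps h^{s-\frac12}+K^{-\frac12}M .
\]
By \eqref{inner}, $M\lesssim\eps h^{s-1/2}$. This bounds $u$, and \eqref{ux} then bounds $u_x$.
\end{proof}

We turn to the oscillatory region. For $x<0$, set
\[
\phi:=-2\sqrt{t|x|},\qquad A:=e^{-i\phi}(u+i\nu w).
\]
Then $\phi_x=\nu$, $u=\Re(Ae^{i\phi})$, and
\begin{equation}\label{Ax}
A_x=e^{-i\phi}\Big(\frac jx+\frac{i\nu w}{2|x|}\Big).
\end{equation}
Given $x_0\le-x_*$, we define
\begin{gather*}
N:=\nu(t,x_0),\quad\ell:=t^{\frac12}N^{-\frac32},\quad L:=\min\{\ell,tN^{-s-2}\},\quad I:=[x_0-L,x_0+L],\\
A_0:=A(t,x_0),\qquad B:=\sup_I|A|,\qquad\Delta:=\sup_I|A-A_0|+\frac B{NL}.
\end{gather*}
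These scales satisfy
\begin{equation}\label{scales}
\frac L{|x_0|}\le\frac1{NL}\le K^{-\frac14},\qquad\frac{N^2L^{3/2}}{|x_0|}\le1 .
\end{equation}
The first chain follows from $N\ell^2=|x_0|$, $N\ell=(t|x_0|)^{1/4}$ and \eqref{outer}. The last quotient is at most $t^{-1/4}N^{7/4}$, which suffices if $N\le1$. Since $L^{3/2}\le\ell(tN^{-s-2})^{1/2}$, it is also at most $N^{(3-s)/2}$, which suffices if $N\ge1$.

By \eqref{Ax}, Lemma \ref{lem:j} and \eqref{scales},
\begin{equation}\label{Delta}
\Delta\lesssim\frac{\eps L^{1/2}}{|x_0|}(1+N^2LB)+\frac B{NL}\lesssim\frac{\eps L^{1/2}}{|x_0|}+(\eps+K^{-\frac14})B .
\end{equation}

\begin{lem}\label{lem:avg}
If $\beta\in C^1(\R)$ is supported in $I$ and $|\beta|+L|\beta'|\lesssim1$, then
\begin{align*}
\int ue^{-i\phi}\beta\,dx&=\frac12A_0\int\beta\,dx+O(L\Delta),\\
\int u^3e^{-i\phi}\beta\,dx&=\frac38|A_0|^2A_0\int\beta\,dx+O(LB^2\Delta).
\end{align*}
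\end{lem}

\begin{proof}
On $I$, we have $u=\Re(A_0e^{i\phi})+O(\Delta)$. Expand in powers of $e^{i\phi}$. One integration by parts gives $|\int e^{in\phi}\beta\,dx|\lesssim N^{-1}$ for integers $n\ne0$, and $B/N\le L\Delta$.
\end{proof}

Let $t_N:=K^{\frac{s+1}2}\lr N^{2s+1}$. Up to this time, the Sobolev bound suffices to control the solution on the ray $x=-t/N^2$.

\begin{prop}\label{prop:early}
If $x_0\le-x_*$ and $t\le t_N$, then $B\lesssim\eps t^{-\frac12}\lr N^{1-\frac s2}$.
\end{prop}

\begin{proof}
Fix a real $\chi\in C_0^\infty((-1,1))$ with $\int\chi=1$. Set $\rho:=e^{-i\phi}\chi(\frac{x-x_0}L)$ and $n=\lceil s\rceil$. By \eqref{scales} and interpolation,
\[
\partial_x^n\rho=(-iN)^n\big(\rho+O((NL)^{-1})\bm1_I\big),\qquad\|\rho\|_{\dot H^{n-s}}\lesssim N^{n-s}L^{\frac12}.
\]
Since $|\int u\,\partial_x^n\rho\,dx|\le\|u\|_{\dot H^s}\|\rho\|_{\dot H^{n-s}}$, we obtain $|\int u\rho\,dx|\lesssim\eps N^{-s}L^{1/2}+L\Delta$. We also have $|\int u\rho\,dx|\lesssim\eps L^{1/2}$. Lemma \ref{lem:avg} therefore gives $B\le|A_0|+\Delta\lesssim\eps\lr N^{-s}L^{-1/2}+\Delta$. By \eqref{Delta} and absorption,
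\[
B\lesssim\eps\lr N^{-s}L^{-\frac12}+\eps L^{\frac12}|x_0|^{-1}.
\]
If $N\ge1$, then $t\le t_N$ implies $L\sim tN^{-s-2}$, and both terms are $\sim\eps t^{-1/2}N^{1-s/2}$. If $N\le1$, then $t\sim1$ and $1\le L\le|x_0|$, so that $B\lesssim\eps$.
\end{proof}

\section{Wave packets}\label{S:packet}

Fix $N>0$, and let $x_0=-t/N^2$ with $t_N\le t\le T$. Then $x_0\le-x_*$ and $L=\ell$. We keep the notation of \S\ref{S:point} and note that
\[
N^{\frac32}\ell=t^{\frac12},\qquad\frac{\ell^{1/2}}{|x_0|}=t^{-\frac34}N^{\frac54},\qquad\frac1{N\ell}=t^{-\frac12}N^{\frac12}.
\]
We modify the packet of \cite{Oka} so that it is an exact derivative. All error terms are then supported in $I$. Define
\[
\sigma:=\frac{x-x_0}\ell,\qquad b:=\frac{\chi(\sigma)}\nu,\qquad\Theta:=be^{i\phi},\qquad\gamma(t):=iN^{\frac32}\int_\R u\,\overline{\Theta_x}\,dx .
\]

\begin{lem}\label{lem:ode}
We have
\begin{align}
\gamma&=\tfrac12t^{\frac12}A_0+O(t^{\frac12}\Delta),\label{gammaA}\\
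\dot\gamma&=3iNt^{-1}|\gamma|^2\gamma+O\big(t^{-\frac12}(1+NtB^2)\Delta\big).\label{ode}
\end{align}
\end{lem}

\begin{proof}
We have $|\partial_x^nb|\lesssim N^{-1}\ell^{-n}$ for $n\le3$. Hence, on $I$,
\begin{equation}\label{Theta}
\Theta_x=ie^{i\phi}\big(\chi(\sigma)+O((N\ell)^{-1})\big),\qquad\Theta_{xx}=-Ne^{i\phi}\big(\chi(\sigma)+O((N\ell)^{-1})\big).
\end{equation}
Lemma \ref{lem:avg} now gives \eqref{gammaA}. By \eqref{sp},
\begin{equation}\label{dotgamma}
\dot\gamma=iN^{\frac32}\int u\,\overline{(\Theta_{tx}-\Theta)}\,dx-iN^{\frac32}\int u^3\,\overline{\Theta_{xx}}\,dx .
\end{equation}

The phase satisfies $\phi_t\phi_x=-1$, $\phi_t=x\nu/t$ and $\phi_{tx}=\nu/(2t)$. The functions $\nu$ and $\sigma$ are homogeneous in $(t,x)$ of degrees $0$ and $\frac12$, so $tb_t+xb_x=\sigma\chi'(\sigma)/(2\nu)$. Therefore
\[
\Theta_{tx}-\Theta=e^{i\phi}\Big(b_{tx}+\frac{i\nu}t\Big(tb_t+xb_x+\frac b2\Big)\Big)=e^{i\phi}c_x,\qquad c:=b_t+\frac{i\ell}{2t}\sigma\chi(\sigma).
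\]
The formula for $tb_t+xb_x$ also shows that $|\partial_x^nc|\lesssim t^{-1}\ell^{1-n}$ for $n\le2$. We apply Lemma \ref{lem:avg} with $\beta=t\overline{c_x}$, which has integral zero. The first term in \eqref{dotgamma} is thus $O(N^{3/2}t^{-1}\ell\Delta)=O(t^{-1/2}\Delta)$.

By \eqref{Theta} and Lemma \ref{lem:avg}, the second term equals
\[
\tfrac38iNt^{\frac12}|A_0|^2A_0+O(Nt^{\frac12}B^2\Delta).
\]
We substitute \eqref{gammaA} and use $|\gamma|\lesssim t^{1/2}B$ to obtain \eqref{ode}.
\end{proof}

\begin{prop}\label{prop:late}
For $t_N\le t\le T$,
\[
|\gamma|+t^{\frac12}B\lesssim\eps\lr N^{1-\frac s2},\qquad\Delta\lesssim\eps t^{-\frac34}\lr N^{\frac54}.
\]
\end{prop}

\begin{proof}
By \eqref{gammaA}, \eqref{Delta} and absorption,
\begin{equation}\label{Bgamma}
t^{\frac12}B\lesssim|\gamma|+\eps t^{-\frac14}N^{\frac54}\le|\gamma|+\eps\lr N^{1-\frac s2}.
\end{equation}
Proposition \ref{prop:early} gives $|\gamma(t_N)|\lesssim\eps\lr N^{1-s/2}$. Consider the maximal interval starting at $t_N$ on which $|\gamma|\le\lr N^{-1/2}$. Since $s\ge3$, \eqref{Bgamma} gives $NtB^2\lesssim1$ there, or equivalently $N^2\ell B\lesssim1$. The first inequality in \eqref{Delta} becomes
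\begin{equation}\label{Delta2}
\Delta\lesssim\eps t^{-\frac34}N^{\frac54}+t^{-1}N^{\frac12}|\gamma| .
\end{equation}
The cubic term in \eqref{ode} does not change $|\gamma|$, so
\[
\frac d{dt}|\gamma|\lesssim\eps t^{-\frac54}N^{\frac54}+t^{-\frac32}N^{\frac12}|\gamma|
\]
almost everywhere. Since $t_N\ge N$, Gronwall's inequality yields
\[
|\gamma|\lesssim|\gamma(t_N)|+\eps t_N^{-\frac14}N^{\frac54}\lesssim\eps\lr N^{1-\frac s2}.
\]
For small $\eps$, the maximal interval is therefore all of $[t_N,T]$. The remaining bounds follow from \eqref{Bgamma} and \eqref{Delta2}.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{S:proof}

\emph{Decay.} For $t\le1$, \eqref{main2} follows from Proposition \ref{prop:Hs}. Under \eqref{boot}, Propositions \ref{prop:early} and \ref{prop:late} give
\begin{equation}\label{Abound}
|u|+\nu|w|\lesssim\eps t^{-\frac12}\lr\nu^{1-\frac s2}\qquad(x\le-x_*).
\end{equation}
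Together with \eqref{ell}, this improves \eqref{boot} to $\|u(t)\|_{L^\infty}\le C\eps t^{-1/2}$. By continuity, all the preceding estimates hold for every $t\ge1$.

For $x\le-x_*$, \eqref{ux} and \eqref{Abound} give
\begin{equation}\label{uxbound}
|u_x|\lesssim\eps t^{-\frac12}\lr\nu^{2-\frac s2}+\eps|x|^{-\frac{2s-3}{2s-2}} .
\end{equation}
Since $\nu\le t^{1/(s+1)}$ and $|x|\ge x_*$, this is $O(\eps t^{-\mu_s})$. With \eqref{ell}, we obtain \eqref{main2}.

Next we use these estimates with $s=3$. For $x\le-x_*$, we have $|x|^{-3/4}=t^{-3/4}\nu^{3/2}\le t^{-1/2}\nu^{1/2}$, so \eqref{Abound} and \eqref{uxbound} give $|uu_x|\lesssim\eps^2/t$. For $x\ge-x_*$, the same bound follows from \eqref{ell}. Hence \eqref{Senergy} yields $\|Su\|_{L^2}\lesssim\eps\lr t^{C\eps^2}$. Since $j=Su+u+3tu^2u_x$, this completes the proof of \eqref{main1}.

\smallskip
\emph{Asymptotics.} Fix $N>0$, and set $v=-N^{-2}$ and $\mathcal E(t)=\eps t^{-1/4}\lr N^{5/4}$. For $t\ge t_N$, Lemma \ref{lem:ode} and Proposition \ref{prop:late} give
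\[
\dot\gamma=3iNt^{-1}|\gamma|^2\gamma+O(\mathcal E/t),\qquad|\gamma|\lesssim\eps\lr N^{-\frac12}.
\]
Thus $|\gamma|^2$ has a limit $\Gamma$, and $||\gamma|^2-\Gamma|\lesssim\eps\lr N^{-1/2}\mathcal E$. It follows that the derivative of $\gamma e^{-3iN\Gamma\log t}$ is $O(\mathcal E/t)$. This function therefore has a limit $W(v)$ with $|W(v)|^2=\Gamma$, and
\[
\gamma(t)=W(v)e^{3iN|W(v)|^2\log t}+O(\mathcal E),\qquad|W(v)|\lesssim\eps\lr N^{1-\frac s2}.
\]
By \eqref{gammaA}, $u(t,vt)=2t^{-1/2}\Re(\gamma e^{i\phi})+O(t^{-1/2}\mathcal E)$. Since $\lr N\le t^{1/(2s+1)}$, we have $\mathcal E\le\eps t^{-\kappa_s}$. This proves \eqref{main3} at $x=vt$ for $t\ge t_N$.

For $1\le t\le t_N$, we have $\lr N^{1-s/2}\lesssim t^{-\kappa_s}$, so the main term in \eqref{main3} is itself $O(\eps t^{-1/2-\kappa_s})$. So is $u(t,vt)$, by \eqref{Abound} or \eqref{ell}, because $\frac{2s-1}{2s+2}\ge\frac12+\kappa_s$. The region $x\ge0$ is covered by \eqref{ell}.

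\smallskip
\emph{General data.} Distributional solutions in $C_tH^2$ satisfy Duhamel's formula, as one sees by taking the Fourier transform on $\xi\ne0$. Since $e^{t\partial_x^{-1}}$ is unitary, any two of them obey
\begin{equation}\label{diff}
\frac d{dt}\|u-\wt u\|_{L^2}^2=\int_\R(u^2+u\wt u+\wt u^2)_x(u-\wt u)^2\,dx .
\end{equation}
This proves uniqueness.

The data considered so far are dense in $Y^s$. Indeed, $\|xf_x\|_{L^2}=\|\partial_\xi(\xi\wh f)\|_{L^2}$, so we may cut $\wh f$ off smoothly to $n^{-1}\lesssim|\xi|\lesssim n$ and then mollify. Let $u_n$ be the solutions for such approximations of $u_0$. By \eqref{diff} and the $H^s$ bound, they converge in $C([0,T];H^2)$, for every $T$, to a solution $u$. The bounds \eqref{main1} and \eqref{main2} pass to the limit, the former by weak compactness. For each $v$, a subsequence of $W_n(v)$ converges, and its limit $W(v)$ satisfies \eqref{main3} on the ray $x=vt$.

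Finally, \eqref{main3} and an integration by parts in $t$ show that
\begin{align*}
|W(v)|^2&=\lim_{T\to\infty}\frac1{2T}\int_T^{2T}t\,u(t,vt)^2\,dt,\\
W(v)&=\lim_{T\to\infty}\frac1T\int_T^{2T}t^{\frac12}u(t,vt)\,e^{2it/N-3iN|W(v)|^2\log t}\,dt,
\end{align*}
locally uniformly in $v\in\R_-$. Hence $W$ is unique and continuous. \qed

\appendix

\section{Optimality of the exponents}\label{appendix}

\begin{proof}[Proof of Theorem \ref{thm:sharp} \textup{(i)}]
Let $0<m\ll1$ and $n=\sqrt{1-m^2}$. The classical breather
\[
\theta(t,y)=4\arctan\Big(\frac mn\,\frac{\sin n(y-t)}{\cosh m(y+t)}\Big)
\]
solves $\theta_{ty}=\sin\theta$. This function and each of its derivatives are $O(me^{-m|y+t|})$. As in \cite{SS06}, set
\[
x=y+\int_{-\infty}^y(\cos\theta-1)\,dy',\qquad u=\theta_t/\sqrt6,
\]
where $t$-derivatives are taken at fixed $y$. Then $x_y=\cos\theta\ge\frac12$, $x_t=-3u^2$ and $\sqrt6u_x=\tan\theta$. Hence $Du_x=u(1+6u_x^2)$, so $u$ is a smooth global solution to \eqref{sp}. Since $\theta(t+\frac\pi n,y-\frac\pi n)=\theta(t,y)$, the norm $\|u(t)\|_{L^\infty}$ is periodic and nonzero.

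We have $|x-y|\lesssim m$ and $\partial_x^{-1}u=\theta_{tt}/\sqrt6$. Therefore
\[
\|u(0)\|_{H^3}+\|u(0)\|_{\dot H^{-1}}\lesssim m^{\frac12},\qquad\|xu_x(0)\|_{L^2}\lesssim m^{-\frac12}.
\]
After the rescaling \eqref{scaling} with $\lambda\ge1$, the norm of the data in $Y^s\cap\dot H^{-1}$ is
\[
O\big(\lambda^{s-\frac32}m^{\frac12}+\lambda^{-\frac32}m^{-\frac12}\big).
\]
For $m=\lambda^{-s}$ this is $O(\lambda^{(s-3)/2})$, which tends to $0$ as $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} \textup{(ii)}]
Let $f$ be real with $\wh f\in C_0^\infty(\R\setminus\{0\})$, and let $u^\delta$ be the solution with data $\delta f$. By Duhamel's formula and \eqref{main1}, $\delta^{-1}u^\delta(t)\to U(t):=e^{t\partial_x^{-1}}f$ in $H^2$ as $\delta\to0$, for each $t$. Below we specify $\wh f$ for $\xi>0$. We take $N$ large and fix a nonzero $\chi_0\ge0$ in $C_0^\infty((1,2))$.

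Suppose that the bound for $u_x$ holds with $\omega(t)$ in place of $\lr t^{-\mu_s}$. Then $\|U_x(t)\|_{L^\infty}\lesssim\omega(t)\|f\|_{Y^s}$. Stationary phase for a fixed $f$ gives $\omega(t)\gtrsim t^{-1/2}$ for large $t$. Next, take
\[
\wh f(\xi)=(i\xi)^{-1}\chi_0(\xi/N)e^{iT/\xi},\qquad T=N^{s+1}.
\]
Then $\|f\|_{Y^s}\lesssim N^{s-1/2}$ and $U_x(T,0)\sim N$. Hence $\omega(T)\gtrsim N^{3/2-s}=T^{-\frac{2s-3}{2s+2}}$. The two bounds together give $\omega(T)\gtrsim T^{-\mu_s}$.

Suppose now that \eqref{main3} holds with remainder $O(\eps t^{-1/2}\omega(t))$, where $\omega(t)\to0$. Take
\[
\wh f(\xi)=\chi_0\Big(\frac{\xi-N}h\Big)e^{iT(\xi^{-1}+\xi N^{-2})},\qquad h=N^{1-s},\qquad T=N^{2s+1}.
\]
On the support, the derivative of the phase is $O(ThN^{-3})=O(h^{-1})$. Thus $\|f\|_{Y^s}\lesssim N^{(s+1)/2}$, while $U(T,-T/N^2)\sim h$.

Let $W^\delta$ be the final state of $u^\delta$. Along a sequence $\delta\to0$, the bounded quantity $\delta^{-1}W^\delta(-N^{-2})$ converges to some $W_0$, and
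\[
\big|t^{\frac12}U(t,-t/N^2)-2\Re(W_0e^{-2it/N})\big|\lesssim\omega(t)\|f\|_{Y^s}\qquad(t\ge1).
\]
Since $\wh f$ vanishes near the stationary points $\pm N$, we have $t^{1/2}U(t,-t/N^2)\to0$ as $t\to\infty$. Hence $W_0=0$. Setting $t=T$, we obtain
\[
\omega(T)\gtrsim T^{\frac12}hN^{-\frac{s+1}2}=N^{1-\frac s2}=T^{-\kappa_s}.\qedhere
\]
\end{proof}

\begin{rem}\label{rem}
The preprint version of \cite{Oka} states the remainder $O(\eps t^{-1/2-\kappa})$ for
\[
\kappa<\min\Big\{\frac14-\frac58\alpha^*,\frac{s-2}{2s+2}\Big\},\qquad\alpha^*=\min\Big\{\frac2{45},\frac2{2s+1},\frac{2(s-4)}{3(s+1)}\Big\}.
\]
For $s\ge22$, this is the range $\kappa<\kappa_s$, and Theorem \ref{thm} attains its endpoint. For $4<s<22$, the stated range extends beyond $\kappa_s$. By Theorem \ref{thm:sharp} (ii), it has to be restricted to $\kappa\le\kappa_s$ if the implied constant is to be independent of the data.
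\end{rem}

\end{document}
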